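\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\vp{\varepsilon}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\def\LL{\mathbb{L}}
\def\h{\mathrm{h}}

\title{A short proof of the profile theorem for depth-weighted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kammerer recently determined the almost sure asymptotics of the profile and of the depth of depth-weighted trees whose log-weights are bounded and obey a law of large numbers. We give a short proof of this theorem, based on a single martingale estimate in continuous time. It needs no complex analysis, Fourier inversion or Edgeworth expansion. The proof also removes the boundedness assumption and shows that the exceptional set in the theorem is empty, which settles a question raised by Kammerer.
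\end{abstract}

\section{Introduction}

In a random recursive tree, each arriving vertex picks its parent uniformly among the vertices already present, and the depth after $n$ steps is almost surely equivalent to $e\log n$ \cite{Pit94}. Leckey, Mitsche and Wormald \cite{LMW20} proposed to bias the choice of the parent according to its depth. Write $\N=\{0,1,\ldots\}$ and fix a weight function $f:\N\to(0,\infty)$. In a rooted tree $\T$, let $d(v)$ be the distance from a vertex $v$ to the root, and let $d(\T)\coloneqq\max_{v\in\T}d(v)$. The depth-weighted trees $(\T_n)_{n\ge0}$ start from the tree $\T_0$ reduced to its root. Given $\T_0,\ldots,\T_n$, one forms $\T_{n+1}$ by adding a leaf, whose parent is $v\in\T_n$ with probability
\[
\frac{f(d(v))}{Z_n},\qquad\text{where}\qquad Z_n\coloneqq\sum_{w\in\T_n}f(d(w)).
\]

When $f$ is bounded away from $0$ and $\infty$, the expected depth is of order $\log n$ \cite{LMW20}. Lichev, Linker, Lodewijks and Mitsche \cite{LLLM26} proved that $d(\T_n)\sim e\log n$ almost surely if $f$ is moreover convergent or periodic. Kammerer \cite{Kam26} extended this to all such bounded weights whose geometric means converge, and described the profile of the tree, that is, the number $\LL_n(k)$ of vertices of $\T_n$ at each depth $k$. Our aim is to give a simpler proof of that theorem.

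\paragraph{Main results.} Let $S_k\coloneqq\sum_{j=0}^{k-1}\log f(j)$ for $k\in\N$. Our only assumption, in force throughout the paper, is
\begin{equation}\label{eq:lln}
\frac{S_k}{k}\mathop{\longrightarrow}_{k\to\infty}0.
\end{equation}
Any other finite limit reduces to this case, because multiplying $f$ by a constant leaves the model unchanged. Fix any $n_0\in\N$ and set $\h_n\coloneqq\sum_{i=n_0}^{n-1}1/Z_i$ for $n>n_0$.

\begin{theorem}\label{th:main}
Assume \eqref{eq:lln}. There is a random variable $W_\infty(0)\in(0,\infty)$ such that the following statements hold almost surely as $n\to\infty$. Uniformly in $k\in\N$,
\begin{equation}\label{eq:gauss}
\LL_n(k)=\frac{W_\infty(0)e^{\h_n}}{\sqrt{2\pi\h_n}}\exp\left(S_k-\frac{(k-\h_n)^2}{2\h_n}\right)+e^{S_k}\,o\left(\frac{e^{\h_n}}{\sqrt{\h_n}}\right).
\end{equation}
For every compact set $K\subset(-\infty,1)$, uniformly in $z\in K$,
\begin{equation}\label{eq:large}
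\LL_n(\lfloor e^z\h_n\rfloor)=\exp\left(S_{\lfloor e^z\h_n\rfloor}+(1-z)e^z\h_n-\frac12\log\h_n+O(1)\right).
\end{equation}
Finally,
\begin{equation}\label{eq:depth}
\frac{\h_n}{\log n}\longrightarrow1\qquad\text{and}\qquad\frac{d(\T_n)}{\log n}\longrightarrow e.
\end{equation}
\end{theorem}

This contains Theorem 1.1 of \cite{Kam26}. There, it is also assumed that $c\le f\le1/c$ for some $c>0$, the integer $n_0$ is $\lfloor e^2/c\rfloor+1$, and \eqref{eq:large} is obtained on the event that $K$ avoids a random set $\mathcal Z$ of isolated points. Thus one may take $\mathcal Z=\emptyset$. We will derive Theorem \ref{th:main} from the following statement by means of Stirling's formula.

\begin{theorem}\label{th:poisson}
Assume \eqref{eq:lln}. Almost surely, the limit
\begin{equation}\label{eq:W}
W_\infty(z)\coloneqq\lim_{n\to\infty}e^{-e^z\h_n}\sum_{k\ge0}\LL_n(k)e^{zk-S_k}
\end{equation}
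exists locally uniformly in $z\in(-\infty,1)$ and defines a continuous, strictly positive function on this interval. Moreover, almost surely as $n\to\infty$,
\begin{equation}\label{eq:poisson}
\LL_n(k)=\bigl(W_\infty(\log(k/\h_n))+o(1)\bigr)\,e^{S_k}\frac{\h_n^k}{k!},
\end{equation}
uniformly for $k/\h_n$ in any compact subset of $(0,e)$.
\end{theorem}

The function $W_\infty$ is the one studied in \cite{Kam26}, and $\mathcal Z$ is its zero set in $(-\infty,1)$. The existence of such zeros was left open in that paper.

\paragraph{Earlier work on profiles.} The proof in \cite{Kam26} follows a route which goes back to Biggins \cite{Big92} for branching random walks, and which was developed for trees in \cite{CDJ01,CKMR05,KMS17,Sen21} among others. One proves that the normalised Laplace transform of the profile converges in a complex domain, bounds it away from the real axis, and inverts it. In \cite{Kam26}, the inversion is provided by the general Edgeworth expansion of \cite{KMS17}. The normalisation is random, which calls for two rounds of moment estimates, with a study of the logarithm of the martingale and of the exponential moments of $\h_n$ in between.

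\paragraph{Techniques.} We keep from \cite{Kam26} the idea of giving mass $e^{-S_k}$ to the vertices at depth $k$, but we use it in the continuous-time embedding of \cite{LMW20,LLLM26}. There the normalisation is deterministic, and the conditional expectation of the size of a \emph{single} level is explicit, so that no transform has to be inverted. This conditional expectation, the normalised generating function of the profile and its derivative are three martingales with comparable jumps, and one estimate (Lemma \ref{lem:key}) controls all of them. It shows that the size of a level at time $t$ is essentially decided at time $t^{1/3}$, when its conditional expectation can be read off from the generating function. The limit is positive because the subtrees above the infinitely many children of the root are i.i.d.; it does not matter that their law differs from that of the whole tree. The random quantity $\h_n$ only enters at the last step.

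Several of these devices are classical. Conditioning on an early time is the method of Asmussen and Kaplan \cite{AK76} for branching random walks; see also \cite{Big79}. Moments of order $p$ close to $1$ are used as in \cite{Big92,Sen21,Kam26}. An embedding was applied to the profile of binary search trees in \cite{CKMR05}, and the comparison of the two clocks goes back to \cite{AK67}. The positivity argument is a variant of the usual decomposition at the first generation, for which see \cite{BG79,Sen21}. Apart from basic facts on martingales and Markov jump processes, the only result that we import is the Burkholder--Davis--Gundy inequality.

\paragraph{Further directions.} We only treat the leading term of the profile, and do not recover the higher-order expansion in Subsection 3.4 of \cite{Kam26}. It would be interesting to know whether the present method can be adapted to polynomially growing weights, for which \eqref{eq:lln} fails but Lemma \ref{lem:mean} remains true.

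\paragraph{Outline.} Section \ref{sec:mart} sets up the embedding and the martingales. Section \ref{sec:profile} contains the martingale estimate (Subsection \ref{sub:control}), the positivity of the limit (Subsection \ref{sub:positive}), the asymptotics of the profile in continuous time (Subsection \ref{sub:conc}) and the return to discrete time (Subsection \ref{sub:proof}).

\section{Continuous time and martingales}\label{sec:mart}

Start with a root at time $0$. From its birth on, let each vertex $v$ produce children according to a Poisson process of rate $f(d(v))$, these processes being independent. Let $T(t)$ be the tree of the vertices born by time $t$, and let $(\F_t)_{t\ge0}$ be the usual augmentation of its natural filtration. We write $N_k(t)$ for the number of vertices of $T(t)$ at depth $k$, and $X_k(t)\coloneqq e^{-S_k}N_k(t)$. The first formula below also appears in Section 3 of \cite{LLLM26}.

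\begin{lemma}\label{lem:mean}
For all $k\in\N$ and $0\le u\le t$,
\begin{equation}\label{eq:mean}
\E(N_k(t))=e^{S_k}\frac{t^k}{k!}\qquad\text{and}\qquad
\E(X_k(t)\mid\F_u)=\sum_{j=0}^kX_j(u)\frac{(t-u)^{k-j}}{(k-j)!}.
\end{equation}
\end{lemma}

\begin{proof}
We have $N_0(t)=1$ and $\E(N_{k+1}(t))=f(k)\int_0^t\E(N_k(u))\,du$, which gives the first formula by induction. For the second, group the vertices of $T(t)$ according to their most recent ancestor in $T(u)$, a vertex being its own ancestor. Given $\F_u$, the group of a vertex at depth $j\le k$ is distributed as the tree with weights $f(j+\cdot)$ at time $t-u$. By the first formula, its mean contribution to $N_k(t)$ is $e^{S_k-S_j}(t-u)^{k-j}/(k-j)!$.
\end{proof}

By \eqref{eq:lln} and \eqref{eq:mean}, the tree $T(t)$ has finite expected size. The successive birth times $0=\tau_0<\tau_1<\cdots$ therefore tend to infinity. The jump chain of the Markov process $(T(t))_{t\ge0}$ has the transitions of $(\T_n)_{n\ge0}$, so we take $\T_n=T(\tau_n)$ from now on. Conditionally on the whole jump chain, the holding times $\tau_{n+1}-\tau_n$ are independent and exponential with rates $Z_n$.

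For $\lambda>0$, define
\[
M_t(\lambda)\coloneqq e^{-\lambda t}\sum_{k\ge0}X_k(t)\lambda^k.
\]
Multiplying the second formula in \eqref{eq:mean} by $\lambda^k$ and summing over $k$ shows that $(M_t(\lambda))_{t\ge0}$ is a positive martingale with mean $1$. Its derivative $M_t'(\lambda)$ with respect to $\lambda$ is also a martingale, by dominated convergence: for fixed $t$, it is bounded locally in $\lambda$ by a constant times $M_t(x)$ for some large $x$.

The martingale at $\lambda=e$ already bounds the depth.

\begin{lemma}\label{lem:upper}
Almost surely, $\limsup_{t\to\infty}d(T(t))/t\le e$.
\end{lemma}

\begin{proof}
With $D=d(T(t))$, we have $D-S_D\le et+\log M_t(e)$. A positive c\`adl\`ag martingale is almost surely bounded, so the claim follows from \eqref{eq:lln}.
\end{proof}

\section{The profile under condition \eqref{eq:lln}}\label{sec:profile}

In this section, $[a,b]$ is an arbitrary compact subinterval of $(0,e)$. The letter $C$ stands for finite deterministic constants which depend only on $f,a,b$ and may change from one occurrence to the next.

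\subsection{Convergence of the martingales}\label{sub:control}

Let $Y$ be a c\`adl\`ag martingale and let $p\in(1,2]$. The Burkholder--Davis--Gundy inequality \cite[Theorem IV.48]{Pro05} states that $\E(\sup_{t\ge s}|Y_t-Y_s|^p)\le c_p\,\E(([Y]_\infty-[Y]_s)^{p/2})$ for $s\ge0$, where $c_p$ depends only on $p$. If $Y$ has finite variation on compact intervals, its quadratic variation $[Y]$ increases only by the squares of its jumps $\Delta Y_u$ \cite[Theorem II.26]{Pro05}. As $x\mapsto x^{p/2}$ is subadditive, we then have
\begin{equation}\label{eq:bdg}
\E\Bigl(\sup_{t\ge s}|Y_t-Y_s|^p\Bigr)\le c_p\,\E\Bigl(\sum_{u>s}|\Delta Y_u|^p\Bigr).
\end{equation}
The whole proof rests on the following consequence.

\begin{lemma}\label{lem:key}
There are $C,\delta>0$, depending only on $f,a,b$, with the following property. Let $\lambda\in[a,b]$, and let $Y$ be a c\`adl\`ag martingale, of finite variation on compact intervals, which jumps only at birth times. Suppose that
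\[
|\Delta Y_u|\le(j+u)\,\lambda^je^{-\lambda u-S_j}
\]
whenever a vertex at depth $j\ge1$ is born at time $u$. Then, for all $s\ge0$,
\[
\E\Bigl(\sup_{t\ge s}|Y_t-Y_s|\Bigr)\le Ce^{-\delta s}.
\]
\end{lemma}

\begin{proof}
Since $b<e=\lim_{p\downarrow1}p^{1/(p-1)}$, we can fix $p\in(1,2]$ with $b^{p-1}<p$. Then $\lambda^p<p\lambda$ on $[a,b]$, so by compactness there is $\vp>0$ such that
\[
e^\vp\lambda^p-p\lambda+\vp\le-\vp\qquad\text{for all }\lambda\in[a,b].
\]
By \eqref{eq:mean}, the birth times at depth $j\ge1$ have intensity $e^{S_j}u^{j-1}\,du/(j-1)!$. By \eqref{eq:lln}, we have $(j+u)^pe^{-(p-1)S_j}\le Ce^{\vp(j+u)}$. Hence
\begin{align*}
\E\Bigl(\sum_{u>s}|\Delta Y_u|^p\Bigr)
&\le C\int_s^\infty\sum_{j\ge1}e^{\vp(j+u)}\lambda^{pj}e^{-p\lambda u}\frac{u^{j-1}}{(j-1)!}\,du\\
&=Ce^\vp\lambda^p\int_s^\infty e^{(e^\vp\lambda^p-p\lambda+\vp)u}\,du\le Ce^{-\vp s}.
\end{align*}
The result follows, with $\delta=\vp/p$, from \eqref{eq:bdg} and Jensen's inequality.
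\end{proof}

\begin{proposition}\label{prop:cv}
Almost surely, $M_t$ converges locally uniformly on $(0,e)$, as $t\to\infty$, to a continuous function $M_\infty\ge0$. Moreover, $\E(M_\infty(\lambda))=1$ for every $\lambda\in(0,e)$.
\end{proposition}

\begin{proof}
The martingales $M_u(\lambda)$ and $M_u'(\lambda)$ are smooth in $u$ between births. When a vertex at depth $j$ is born at time $u$, they jump by $\lambda^je^{-\lambda u-S_j}$ and $(j/\lambda-u)\lambda^je^{-\lambda u-S_j}$ respectively. So, for $\lambda\in[a,b]$, Lemma \ref{lem:key} applies to $M(\lambda)$ and to $M'(\lambda)/(1+1/a)$. Since
\[
\omega_s\coloneqq\sup_{t\ge s}\sup_{\lambda\in[a,b]}|M_t(\lambda)-M_s(\lambda)|
\le\sup_{t\ge s}|M_t(a)-M_s(a)|+\int_a^b\sup_{t\ge s}|M_t'(\lambda)-M_s'(\lambda)|\,d\lambda,
\]
we get $\E(\omega_s)\le Ce^{-\delta s}$. Thus $\sum_{s\in\N}\omega_s<\infty$ almost surely, and $(M_t)$ satisfies the Cauchy criterion for uniform convergence on $[a,b]$. Finally, $|\E(M_\infty(\lambda))-1|\le\E(\omega_s)\to0$ for $\lambda\in[a,b]$.
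\end{proof}

\subsection{Positivity of the limit}\label{sub:positive}

\begin{proposition}\label{prop:positive}
Almost surely, $M_\infty(\lambda)>0$ for all $\lambda\in(0,e)$.
\end{proposition}

\begin{proof}
Let $\sigma_1<\sigma_2<\cdots$ be the birth times of the children of the root. The subtrees of these children, each observed from its own birth, are i.i.d.\ copies of the process with weights $f(1+\cdot)$. These weights also satisfy \eqref{eq:lln}, so Proposition \ref{prop:cv} applies to the associated martingales $M^{(i)}$. Keeping only the vertices of the $i$-th subtree in $M_t(\lambda)$ and letting $t\to\infty$, we obtain almost surely
\[
M_\infty(\lambda)\ge\frac{\lambda e^{-\lambda\sigma_i}}{f(0)}\,M^{(i)}_\infty(\lambda)\qquad\text{for all }i\ge1\text{ and }\lambda\in(0,e).
\]
Fix $\lambda_0\in(0,e)$. The function $M^{(1)}_\infty$ is continuous and has mean $1$ at $\lambda_0$, so there is a deterministic open interval $I\ni\lambda_0$ such that $\P(M^{(1)}_\infty>0\text{ on }I)>0$. By independence, almost surely some $M^{(i)}_\infty$ is positive on $I$, and then so is $M_\infty$. Countably many such intervals cover $(0,e)$.
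\end{proof}

\subsection{Concentration of the levels}\label{sub:conc}

We now turn to the ratio of the size of a level to its mean, $R_k(t)\coloneqq k!\,t^{-k}X_k(t)$.

\begin{proposition}\label{prop:local}
Almost surely, for every $[a,b]\subset(0,e)$,
\begin{equation}\label{eq:local}
\max_{at\le k\le bt}|R_k(t)-M_\infty(k/t)|\mathop{\longrightarrow}_{t\to\infty}0.
\end{equation}
\end{proposition}

\begin{proof}
Let $t\ge1$, let $k$ be an integer with $\lambda\coloneqq k/t\in[a,b]$, and put $s\coloneqq t^{1/3}$. The martingale $Y^{k,t}_u\coloneqq\E(R_k(t)\mid\F_u)$ is constant from time $t$ on, and for $u\le t$ it is given by \eqref{eq:mean}:
\[
Y^{k,t}_u=\sum_{j=0}^kX_j(u)\,g(j,u),\qquad\text{where}\qquad g(j,u)\coloneqq\frac{k!}{t^k}\,\frac{(t-u)^{k-j}}{(k-j)!}.
\]
We compare $g(j,u)$ with $\lambda^je^{-\lambda u}$ in two ways.

First, the inequality $(\lambda(t-u))^{k-j}/(k-j)!\le e^{\lambda(t-u)}$ and Stirling's formula give
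\[
g(j,u)\le\frac{k!\,e^k}{k^k}\,\lambda^je^{-\lambda u}\le C\sqrt t\,\lambda^je^{-\lambda u}.
\]
A birth at depth $j\le k$ and time $u\le t$ makes $Y^{k,t}$ jump by $e^{-S_j}g(j,u)$, and there are no other jumps. So Lemma \ref{lem:key} applies to $Y^{k,t}/(C\sqrt t)$ and yields
\[
\E\bigl(|R_k(t)-Y^{k,t}_s|\bigr)\le C\sqrt t\,e^{-\delta t^{1/3}}.
\]
These bounds have a finite sum over all $t\in G\coloneqq\{\sqrt1,\sqrt2,\sqrt3,\ldots\}$ and all integers $k\in[at,bt]$. Hence, almost surely, $R_k(t)-Y^{k,t}_s\to0$ as $t\to\infty$ in $G$, uniformly in $k\in[at,bt]$.

Second, for $t$ large, uniformly in $j\le3s$ and $k\in[at,bt]$,
\[
g(j,s)=\lambda^j\Bigl(1-\frac st\Bigr)^{k-j}\prod_{i=0}^{j-1}\Bigl(1-\frac ik\Bigr)=\lambda^je^{-\lambda s+O(s^2/t)},
\]
and $s^2/t\to0$. By Lemma \ref{lem:upper}, almost surely $d(T(s))\le3s\le at$ for $t$ large. Together with Proposition \ref{prop:cv}, this gives
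\[
Y^{k,t}_s=(1+o(1))M_s(\lambda)=M_\infty(\lambda)+o(1),
\]
uniformly in $k\in[at,bt]$. We have proved that \eqref{eq:local} holds almost surely along $G$. It then does so for all intervals with rational endpoints at once, and hence for all $[a,b]\subset(0,e)$.

For a general $t\ge1$, let $t_-=\sqrt m\le t<t_+=\sqrt{m+1}$ be its neighbours in $G$. As $X_k$ is non-decreasing,
\[
(t_-/t_+)^kR_k(t_-)\le R_k(t)\le(t_+/t_-)^kR_k(t_+).
\]
Uniformly in $k\le bt$, we have $(t_+/t_-)^k=(1+1/m)^{k/2}\to1$ and $k/t_\pm-k/t\to0$. We conclude by applying the result along $G$ to a slightly larger interval, on which $M_\infty$ is bounded and uniformly continuous.
\end{proof}

\subsection{Proofs of the main results}\label{sub:proof}

To return to discrete time, it remains to compare $\tau_n$ with $\log n$ and with $\h_n$.

\begin{lemma}\label{lem:clock}
Almost surely, $\tau_n\sim\log n$ and $\tau_n-\h_n$ converges to a finite limit $\xi$.
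\end{lemma}

\begin{proof}
By Lemma \ref{lem:upper} and \eqref{eq:lln}, almost surely $\max_{k\le d(\T_n)+1}|S_k|=o(\tau_n)$. Therefore
\[
n+1=\sum_{k\ge0}e^{S_k}X_k(\tau_n)=e^{\tau_n+o(\tau_n)}M_{\tau_n}(1).
\]
Since $M_{\tau_n}(1)\to M_\infty(1)\in(0,\infty)$, we get $\tau_n\sim\log n$. It follows that $f(k)=e^{S_{k+1}-S_k}=n^{o(1)}$ uniformly in $k\le d(\T_n)$, so that $Z_n=n^{1+o(1)}$ and $\sum_nZ_n^{-2}<\infty$ almost surely. Conditionally on the jump chain, the variables $\tau_{n+1}-\tau_n-1/Z_n$ are independent and centred, with variances $Z_n^{-2}$. Their series thus converges almost surely, which is the second claim.
\end{proof}

The remaining arguments are deterministic. They take place on the almost sure event where the conclusions of Lemmas \ref{lem:upper} and \ref{lem:clock} and of Propositions \ref{prop:cv}, \ref{prop:positive} and \ref{prop:local} hold.

\begin{proof}[Proof of Theorem \ref{th:poisson}]
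The expression under the limit in \eqref{eq:W} equals $e^{e^z(\tau_n-\h_n)}M_{\tau_n}(e^z)$. It converges locally uniformly on $(-\infty,1)$ to the continuous positive function
\[
W_\infty(z)=e^{\xi e^z}M_\infty(e^z).
\]
Next, by the definition of $R_k$,
\[
\LL_n(k)=R_k(\tau_n)\Bigl(\frac{\tau_n}{\h_n}\Bigr)^ke^{S_k}\frac{\h_n^k}{k!}.
\]
Uniformly for $k/\h_n$ in a compact subset of $(0,e)$, Lemma \ref{lem:clock} gives $(\tau_n/\h_n)^k=e^{\xi k/\h_n}+o(1)$ and $k/\tau_n-k/\h_n\to0$. Proposition \ref{prop:local} and the continuity of $M_\infty$ then give $R_k(\tau_n)=M_\infty(k/\h_n)+o(1)$, and \eqref{eq:poisson} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $h=\h_n$. Lemma \ref{lem:clock} shows that $h\sim\log n$. Put $\psi(x)\coloneqq x(1-\log x)$. By Stirling's formula and the positivity of $W_\infty$, we can rewrite \eqref{eq:poisson} as
\begin{equation}\label{eq:stirling}
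\LL_n(k)=(1+o(1))\,\frac{W_\infty(\log(k/h))}{\sqrt{2\pi k}}\,e^{S_k+h\psi(k/h)},
\end{equation}
uniformly for $k/h$ in compact subsets of $(0,e)$.

For $k=\lfloor e^zh\rfloor$ with $z\in K$, we have $h\psi(k/h)=(1-z)e^zh+O(1)$, while $W_\infty(\log(k/h))$ stays bounded away from $0$ and $\infty$. This proves \eqref{eq:large}. In particular, for each $z<1$, the level $\lfloor e^zh\rfloor$ of $\T_n$ is non-empty for $n$ large, so $\liminf d(\T_n)/\log n\ge e$. Lemmas \ref{lem:upper} and \ref{lem:clock} give the matching upper bound, which completes the proof of \eqref{eq:depth}.

We finish with \eqref{eq:gauss}. If $|k-h|\le h^{3/5}$, Taylor's formula gives $h\psi(k/h)=h-(k-h)^2/(2h)+O(h^{-1/5})$, so \eqref{eq:gauss} follows from \eqref{eq:stirling} and the continuity of $W_\infty$ at $0$. If $|k-h|>h^{3/5}$, the first term on the right of \eqref{eq:gauss} is absorbed by the error term, and we must check that the same is true of $\LL_n(k)$. Take $z=\pm h^{-2/5}$, with the sign of $k-h$. Bounding one term of the sum in \eqref{eq:W} by the whole sum, and using the uniform convergence near $0$, we get
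\[
\LL_n(k)e^{-S_k}\le O(1)\,e^{e^zh-zk}=O(1)\,e^{h+(e^z-1-z)h-z(k-h)}\le O(1)\,e^{h-h^{1/5}/3},
\]
because $(e^z-1-z)h\sim h^{1/5}/2$ and $z(k-h)\ge h^{1/5}$. The last bound does not depend on $k$ and is $o(e^h/\sqrt h)$, as required.
\end{proof}

\end{document}
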